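\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\cvd}{\xrightarrow[n\to\infty]{(d)}}

\title{Recursive trees with limited memory:\\ Scaling limit and height fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a recursive tree with limited memory, vertex $n$ picks its parent uniformly among the $w_n$ vertices that precede it. Angel, Bhamidi, Donderwinkel, Maitra and Sakanaveeti found a phase transition when $w_n$ has order $\sqrt n$. They asked for the scaling limit at the transition and for the fluctuations of the height. We answer both questions. When $w_n\sim a\sqrt n$, the rescaled tree converges to a compact real tree of dimension $2$. Contrary to what was conjectured, this limit is not approximated by the subtrees spanned by the youngest vertices. When $w_n$ has order $n^\beta$, the fluctuations of the height are Gaussian for $\beta<1/2$ and Gumbel for $\beta>1/2$. For $\beta=1/2$ they are given by the maximum of a Brownian motion indexed by a Kingman coalescent.
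\end{abstract}

\section{Introduction}

In the classical random recursive tree, each new vertex may attach to any earlier vertex, and the height is logarithmic \cite{Pit}. Angel, Bhamidi, Donderwinkel, Maitra and Sakanaveeti \cite{ABDMS} studied a variant in which a new vertex sees only the most recent part of the tree. Distances can then be polynomial in the size, and the global shape depends on the length of the memory. This paper solves the two problems on this global geometry that \cite{ABDMS} leaves open.

\paragraph{Recursive trees with limited memory.}
The parameter of the model is a sequence of integers $(w_v)_{v\ge2}$ with $1\le w_v\le v-1$, called \emph{windows}. Let $(\xi_v)_{v\ge 2}$ be independent \emph{lags}, with $\xi_v$ uniform on $\{1,\dots,w_v\}$. The parent of $v$ is $p(v)=v-\xi_v$. We write $\T_n$ for the resulting tree on $[n]=\{1,\dots,n\}$, rooted at $1$, and $H_n$ for its height. The \emph{mesoscopic regime} of \cite{ABDMS} is the case $w_{v+1}=\min(v,\lfloor v^\beta\rfloor+1)$ with $0<\beta<1$.

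\paragraph{Scaling limits and fluctuations.}
In the mesoscopic regime, it is proved in \cite[Sec.~2.2]{ABDMS} that $H_n/n^{1-\beta}\to2/(1-\beta)$ in probability, and that the rescaled tree converges to a segment when $\beta<1/2$. For $\beta\ge1/2$, that paper finds the limit of the subtree spanned by the root and the $k$ youngest vertices, for fixed $k$. Its open questions \cite[Sec.~3.3]{ABDMS} include the following.
\begin{itemize}
\item[(c)] Find the fluctuations of $H_n$. They are expected to differ on the two sides of $\beta=1/2$.
\item[(d)] Find the Gromov--Hausdorff limit of $n^{-1/2}\T_n$ when $w_n\sim a\sqrt n$. It is conjectured to be a compact random fractal, approximated as $k\to\infty$ by the limits of the subtrees just described.
\end{itemize}
For windows of order $n^\beta$ our answers are as follows; precise statements are in Sec.~\ref{sec:results}.
\begin{itemize}
\item[--] \emph{Subcritical regime $\beta<1/2$.} The height has Gaussian fluctuations of order $n^{(1-\beta)/2}$ (Theorem~\ref{thm:sub}).
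\item[--] \emph{Critical regime $\beta=1/2$.} The rescaled tree converges for the Gromov--Hausdorff--Prokhorov (GHP) topology (Theorem~\ref{thm:ghp}). The limit is a compact fractal, but the conjectured approximation fails (Theorem~\ref{thm:prop}). The height fluctuates at order $n^{1/4}$, with an explicit limit (Theorem~\ref{thm:crit}).
\item[--] \emph{Supercritical regime $\beta>1/2$.} The height exceeds its law-of-large-numbers value by an amount of order $\sqrt{n^{1-\beta}\log n}$, and has Gumbel fluctuations of order $\sqrt{n^{1-\beta}/\log n}$ (Theorem~\ref{thm:super}).
\end{itemize}

\paragraph{Main ideas.}
We use the method by which Bellin, Blanc-Renaudie, Kammerer and Kortchemski \cite{BBKK} obtained scaling limits of uniform attachment trees with freezing. One reads the tree backwards in time, as a forest in which trees are born and merge. Distances are then close to a deterministic function of the birth and merging times. A quadratic recursion bounds the number of lines that have not merged, and chaining turns this bound into uniform estimates.

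Limited memory is a form of freezing in which the \emph{oldest} vertices freeze. The pair that merges is no longer uniform, so the exact formulas of \cite{BBKK} are unavailable, and we replace them by renewal estimates. We also apply chaining to a different object, namely the deviation of the depth from its deterministic approximation. This is what gives access to the fluctuations of the height. The supercritical regime needs one more ingredient: a coupling with independent lines in which, at each merger, only the line with the larger height survives.

\paragraph{Relation with earlier work.}
Windows proportional to $n$ belong to the scaled attachment trees of \cite{DFF}, whose height is logarithmic. Trees with i.i.d.\ lags are studied in \cite{BS}. Kingman limits for genealogies with lags are known from seed bank models \cite{KKL}, and \cite{ABDMS} proves such a limit for the $k$ youngest vertices of $\T_n$. The time-inhomogeneous coalescent with births is due to Aldous \cite{A98}. Brownian motion along a Kingman genealogy underlies the Fleming--Viot process \cite{DH}. Counting clusters of high values instead of single values is the usual principle of Poisson clumping \cite{A89}.

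\paragraph{Plan of the paper.}
Sec.~\ref{sec:results} states the results. Sec.~\ref{sec:constr} describes the time reversal, and Sec.~\ref{sec:dist} gives estimates on distances that hold in all regimes. The non-critical regimes are treated in Sec.~\ref{sec:noncrit} and the critical one in Sec.~\ref{sec:crit}. Appendix~\ref{app} states the convergence criterion that we use.

\section{Main results}\label{sec:results}

We always assume that
\begin{center}
\fbox{$(w_v)$ is nondecreasing and regularly varying with index $\beta\in(0,1)$.}
\end{center}
We put $w_1=1$ and define the \emph{clock}
\[
\Lambda(v)=\sum_{u=2}^v\frac{2}{w_u+1},\qquad\text{and we write}\qquad h=\Lambda(n),\qquad W=w_n .
\]
A step from $v$ to $p(v)$ lowers the clock by about $1$ on average, with variance about $1/3$. Karamata's theorem \cite{BGT} gives $h\sim 2n/((1-\beta)W)$.

\subsection{Subcritical regime}

\begin{theorem}\label{thm:sub}
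If $w_n=o(\sqrt n)$, then $\displaystyle\frac{H_n-h}{\sqrt{h/3}}\cvd\mathcal N(0,1)$.
\end{theorem}

\subsection{Critical regime}

Let $\kappa>0$ and $b_1,b_2,\ldots\in(0,1]$. The \emph{$\kappa$-coalescent} is defined by letting a height $t$ decrease from $1$ to $0$. Particle $i$ appears at height $b_i$, and each pair of clusters merges at rate $\kappa/t$ at height $t$. Let $C_{ij}$ be the height at which $i$ and $j$ merge, with $C_{ii}=b_i$. Given $(C_{ij})$, the \emph{labels} $(Y_i)$ are centred Gaussian variables with $\mathrm{Cov}(Y_i,Y_j)=C_{ij}$. These laws are consistent in the number of particles.

\begin{theorem}\label{thm:ghp}
Assume that $w_n\sim a\sqrt n$ with $a>0$, so that $h\sim4\sqrt n/a$, and set $\kappa=8/a^2$. Equip $\T_n$ with its graph distance and the uniform probability measure. Then
\[
\frac1h\cdot\T_n\cvd\K_\kappa
\]
for the GHP topology, where $\K_\kappa$ is a compact real tree carrying a probability measure of full support. The distances between i.i.d.\ points of $\K_\kappa$ have the law of $(B_i+B_j-2C_{ij})_{i,j}$, for the $\kappa$-coalescent whose birth heights $B_i$ are i.i.d.\ with density $2t$ on $[0,1]$.
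\end{theorem}

The mean distance between two points of $\K_\kappa$ is $\frac43-\frac{16\kappa}{15(\kappa+1)}$, so these laws are pairwise distinct. The distance matrix tends to that of a segment as $a\to0$, and to that of a star as $a\to\infty$. The change of variable $t\mapsto t^2$ shows that the limit of $n^{-1/2}\T_n$ has the distance matrix of $2\cdot\T(f)$, where $\T(f)$ is the tree of \cite{BBKK} and $f(t)=a\sqrt t/2$.

Let $\K^{(k)}_\kappa$ be the genealogical tree of $k$ particles born at height $1$, continued down to height $0$. This is the limit of the subtree spanned by the root and the $k$ youngest vertices, by \cite{ABDMS} for $a=1$ and by Proposition~\ref{prop:fdd} below in general.

\begin{theorem}\label{thm:prop}
\begin{enumerate}
\item[(1)] Almost surely, $\K_\kappa$ has Hausdorff and Minkowski dimension $2$.
\item[(2)] Every subsequential Gromov--Hausdorff limit in distribution of $(\K_\kappa^{(k)})_{k\ge1}$ has upper Minkowski dimension at most $1$ almost surely. In particular, it is not $\K_\kappa$.
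\end{enumerate}
\end{theorem}

The youngest vertices thus miss most of the tree. They do determine the height.

\begin{theorem}\label{thm:crit}
In the setting of Theorem~\ref{thm:ghp}, let $M_\kappa=\sup_{i\ge1}Y_i$ for the $\kappa$-coalescent with $b_i=1$ for all $i$. Then $M_\kappa<\infty$ almost surely, and $\displaystyle\frac{H_n-h}{\sqrt{h/3}}\cvd M_\kappa$.
\end{theorem}

\subsection{Supercritical regime}

When $\beta>1/2$ we set
\begin{equation}\label{eq:param}
N=\frac Wh,\qquad L=\log N\sim(2\beta-1)\log n,\qquad y_n=\sqrt{\frac h3\,(2L+\log L)},\qquad c_n=\sqrt{\frac h{6L}} .
\end{equation}

\begin{theorem}\label{thm:super}
If $\beta>1/2$, there is a bounded deterministic sequence $(\zeta_n)$ such that, for every $z\in\mathbb R$,
\[
\P\big(H_n\le h+y_n+(\zeta_n+z)c_n\big)\xrightarrow[n\to\infty]{}\exp(-e^{-z}).
\]
\end{theorem}

The maximum of $N$ independent Gaussian variables would have $-\log L$ in place of $+\log L$ in $y_n$. The difference comes from branching near the top of the tree, which raises the effective number of competing lines to $NL$. We do not determine whether $\zeta_n$ converges.

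Theorems~\ref{thm:sub}, \ref{thm:crit} and \ref{thm:super} together cover $w_n\sim an^\beta$ for all $a>0$ and $\beta\in(0,1)$.

\section{The growth-coalescent construction}\label{sec:constr}

The letters $c,C,C_0$ denote positive constants that depend only on $(w_v)$; $c$ and $C$ may change from line to line. All estimates are for $n$ large. We abbreviate ``with probability tending to $1$'' to w.h.p.

\begin{table}[ht]\centering
\begin{tabular}{ll}
\toprule
$D(v)$, $Z(v)$ & depth of $v$, and $Z(v)=D(v)-\Lambda(v)$\\
$u\wedge v$ & most recent common ancestor of $u$ and $v$\\
$v[r]$ & first vertex of the line of $v$ whose clock is at most $r$\\
$\G_r$ & $\sigma(\xi_v:\Lambda(v)>r)$\\
$V$, $V_s$, $G_s$ & top vertices, their ancestors and cluster heights (Sec.~\ref{ssec:chain})\\
$\bar\Phi$ & tail function of the standard Gaussian law\\
\bottomrule
\end{tabular}
\caption{Main notation.}
\end{table}

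\subsection{Reversing time}

Start from the empty forest. For $u=n,n-1,\dots,1$, create the vertex $u$, and graft onto it every tree whose root $v$ satisfies $p(v)=u$. The final forest is $\T_n$, and step $u$ uses only the lags $(\xi_v)_{v>u}$.

The \emph{line} of $x$ is the sequence $x,p(x),p(p(x)),\dots,1$ of its ancestors. For $r\ge0$, let $x[r]$ be its first vertex with clock at most $r$. We shall often use the following \emph{Markov property}: $x[r]$ and $Z(x)-Z(x[r])$ are $\G_r$-measurable, while the tree on $\{v:\Lambda(v)\le r\}$ is independent of $\G_r$.

Since $w_v=o(v)$ and $w$ is regularly varying,
\begin{equation}\label{eq:slow}
\max\{w_v/w_u:\ v-w_v\le u<v\}\xrightarrow[u\to\infty]{}1 .
\end{equation}

\subsection{The number of surviving lines}

The recursion in Step 2 below is that of the tightness proof in \cite{BBKK}. Step 1 replaces the uniform choice of the merging pair.

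\begin{lemma}\label{lem:cdi}
For $0\le r'<r<h$,
\[
\E\,\#\{v[r']:v\le n,\ \Lambda(v)>r\}\le1+\frac{CW}{r-r'} .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $u$ be large, $w=w_u$ and $u'=u-3w$. Let $S\subset(u-2w,u]$ be a deterministic set of $k$ vertices, and let $S'$ be the set of their first ancestors in $[1,u']$. We claim that
\begin{equation}\label{eq:onestep}
\E\,\#S'\le k-c\,k(k-1)/w .
\end{equation}
Put $b=\lfloor w/4\rfloor$ and $I=(u',u'+b]$. All windows of vertices in $(u',u]$ lie in $[w/2,w]$, so each of their lags belongs to $(b/2,b]$ with probability at least $1/10$. A line from $S$ that uses only such lags enters $I$ within $30$ steps. Hence any two lines from $S$ both visit $I$ with probability at least $10^{-60}$. The number $m$ of vertices of $S$ whose line visits $I$ thus satisfies $\E[m(m-1)]\ge ck(k-1)$.

Let $m'$ be the number of distinct vertices at which these lines enter $I$. At this stage the number of distinct lines has dropped by at least $m-m'$. The lags of the $m'$ entry vertices have not been revealed. Each of these vertices picks any given vertex of $(u'-b,u']$ with probability at least $1/w$. As $m'\le w/4$, that vertex is picked at least twice with probability at least $cm'(m'-1)/w^2$. The expected further drop is therefore at least $cm'(m'-1)/w$. Finally $m\le2w$ gives $m(m-1)-m'(m'-1)\le4w(m-m')$, so that
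\[
(m-m')+c\,m'(m'-1)/w\ge c'\,m(m-1)/w
\]
for some $c'>0$. This proves \eqref{eq:onestep}.

\emph{Step 2.} Let $u_0$ be the last vertex with clock at most $r$, and $u_{i+1}=u_i-3w_{u_i}$. Let $S_i$ be the set of first ancestors in $[1,u_i]$ of the vertices of $(u_0,n]$, and $m_i=\E\#S_i$. As long as $u_i$ exceeds some constant, \eqref{eq:slow} gives $S_i\subset(u_i-2w_{u_i},u_i]$, and $\Lambda(u_i)-\Lambda(u_{i+1})\le7$. By the Markov property, \eqref{eq:onestep} and Jensen's inequality, $m_{i+1}\le m_i-cm_i(m_i-1)/W$. Thus
\[
\frac1{m_{i+1}-1}\ge\frac1{m_i-1}+\frac cW,\qquad\text{and so}\qquad m_i\le1+\frac W{ci}.
\]
At least $(r-r')/7-C$ iterations can be made before level $r'$ is passed. This proves the lemma when $r-r'$ exceeds a large constant. Otherwise it follows from $\#S_0\le W$.
\end{proof}

\section{Distances in trees with limited memory}\label{sec:dist}

\subsection{Depths along one line}

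Write $\xi_v=\lceil w_vU_v\rceil$ with $(U_v)$ i.i.d.\ uniform on $[0,1]$, and set
\[
\delta_v=\Lambda(v)-\Lambda(p(v)),\qquad\bar\delta_v=\frac{2\xi_v}{w_v+1}.
\]
Then $Z(x)$ is the sum of $1-\delta_v$ over the non-root vertices of the line of $x$. By monotonicity of $w$ and \eqref{eq:slow},
\[
0\le\delta_v-\bar\delta_v\le2\Big(\frac{w_v+1}{w_{p(v)}+1}-1\Big)\le C\log\frac{w_v+1}{w_{p(v)}+1}.
\]
Hence $\delta_v\le C_0$ for all $v$, and $\delta_v\le3$ for large $v$. Telescoping gives
\begin{equation}\label{eq:tele}
0\le\sum(\delta_v-\bar\delta_v)\le C\log x\qquad\text{along any part of the line of }x.
\end{equation}
Moreover $1-\bar\delta_v=\frac{w_v}{w_v+1}\E[1-2U_v\mid\xi_v]$. So $1-\bar\delta_v$ is centred, and Jensen's inequality yields
\begin{equation}\label{eq:mgf}
\E\,e^{\psi(1-\bar\delta_v)}\le e^{\psi^2/6}\qquad(\psi\in\mathbb R).
\end{equation}

\begin{lemma}\label{lem:exp}
\begin{enumerate}
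\item[(i)] For $x\le n$, $0\le r\le\Lambda(x)$ and $|\theta|\le1$, with $\ell=\Lambda(x)-r$,
\[
\E\,e^{\theta(Z(x)-Z(x[r]))}\le C\exp\Big(\frac{\theta^2\ell}6(1+C|\theta|)+C\max(-\theta,0)\log n\Big).
\]
\item[(ii)] For every $A>0$ there is $C_A$ such that, with probability at least $1-n^{-A}$, every $v\le n$ and every ancestor $u$ of $v$ satisfy
\[
|Z(v)-Z(u)|\le C_A\Big(\sqrt{(\Lambda(v)-\Lambda(u))\log n}+\log n\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta=Z(x)-Z(x[r])$ and $\ell'=\Lambda(x)-\Lambda(x[r])\le\ell+C_0$. The line takes $\Delta+\ell'$ steps from $x$ to $x[r]$. By \eqref{eq:tele}, the sum of $1-\bar\delta_v$ over these steps is $\Delta+R$ with $0\le R\le C\log n$. Optional stopping and \eqref{eq:mgf} give
\[
\E\exp\big(\psi(\Delta+R)-\psi^2(\Delta+\ell')/6\big)\le1 .
\]
Take $\psi=3-\sqrt{9-6\theta}$. It has the sign of $\theta$, solves $\psi-\psi^2/6=\theta$, and equals $\theta+O(\theta^2)$. This proves (i).

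For (ii), use (i) with $r=\Lambda(u)$ and $\theta=\pm\min(1,\sqrt{\log n/\ell})$. Then apply Markov's inequality and a union bound over the pairs $(u,v)$.
\end{proof}

In particular, the graph distance $d$ satisfies w.h.p., simultaneously for all $u,v\le n$,
\begin{equation}\label{eq:dist}
d(u,v)=\Lambda(u)+\Lambda(v)-2\Lambda(u\wedge v)+O(\sqrt{h\log n}).
\end{equation}

The variables $U_v$ met along the line of $x$ are i.i.d. We extend this sequence independently after the root is reached, and call $(\Gamma_j)$ the random walk with steps $1-2U$ that it defines.

\begin{lemma}\label{lem:gauss}
Let $A,K>0$. The following hold as $x\to\infty$.
\begin{enumerate}
\item[(i)] With probability $1-O(x^{-A})$,
$\displaystyle\sup_{0\le r\le\Lambda(x)}\big|Z(x)-Z(x[r])-\Gamma_{\lfloor\Lambda(x)-r\rfloor}\big|\le x^{-c}\sqrt{\Lambda(x)}$.
\item[(ii)] $\P\big(Z(x)>z\sqrt{\Lambda(x)/3}\big)\sim\bar\Phi(z)$, uniformly in $|z|\le K\sqrt{\log x}$.
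\item[(iii)] For $x$ large, all $y\in\mathbb R$ and all $\theta>0$,
$\displaystyle\P(Z(x)>y)\le\frac{\exp(\theta^2\Lambda(x)/6-\theta y)}{\theta\sqrt{\Lambda(x)/3}}+x^{-A}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $1-\delta_v=(1-2U_v)+(2U_v-\bar\delta_v)-(\delta_v-\bar\delta_v)$. The last terms are controlled by \eqref{eq:tele}. The middle terms are centred and bounded by $2/w_v$. By Azuma's inequality, their partial sums along the line are at most $x^{\max(1/2-\beta,0)+o(1)}$ with the required probability.

The first terms sum to $\Gamma_J$, where $J=D(x)-D(x[r])$. Lemma~\ref{lem:exp}(ii) gives $J=\Lambda(x)-r+O(\sqrt{\Lambda(x)}\log x)$. By Hoeffding's inequality and a union bound, replacing $J$ by $\lfloor\Lambda(x)-r\rfloor$ costs at most $\Lambda(x)^{1/4}\log^2x$. Since $\Lambda(x)=x^{1-\beta+o(1)}$, (i) follows.

Cram\'er's theorem \cite[XVI.7]{Fel} states that $\P(\Gamma_j>z\sqrt{j/3})\sim\bar\Phi(z)$ uniformly for $z=o(j^{1/6})$. Together with (i) for a large $A$, it gives (ii).

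By (ii) with $K$ large and monotonicity, $\P(Z(x)>z\sqrt{\Lambda(x)/3})\le2\bar\Phi(z)+x^{-A}$ for all real $z$. For $\mu>0$, the inequality $-t^2/2\le\mu^2/2-\mu t$ gives $2\bar\Phi(z)\le\mu^{-1}e^{\mu^2/2-\mu z}$. Taking $\mu=\theta\sqrt{\Lambda(x)/3}$ proves (iii).
\end{proof}

\subsection{Visiting a given vertex}

Write $u\preceq x$ when $u$ belongs to the line of $x$.

\begin{lemma}\label{lem:hit}
\begin{enumerate}
\item[(i)] For $u<x$ and $0\le\theta\le1/2$,
\[
\E\big[e^{\theta(Z(x)-Z(u))}\1_{u\preceq x}\big]\le\frac C{w_u}\exp\Big(\frac{\theta^2}6(1+C\theta)(\Lambda(x)-\Lambda(u))\Big).
\]
\item[(ii)] $w_u\P(u\preceq x)\to2$ when $u\to\infty$ and $\Lambda(x)-\Lambda(u)\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar u$ be the largest $v$ with $v-w_v\le u$, and let $x'=x[\Lambda(\bar u)]$. Then $x'>u$ and $\Lambda(x')-\Lambda(u)\le C_0$. Condition on $\G_{\Lambda(\bar u)}$, and let $X_j$ be the $j$-th ancestor of $x'$. If $X_{j-1}>u$, the first $j-1$ values of $\bar\delta$ sum to less than $C_0$. So \eqref{eq:mgf} with $\psi=1$ gives
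\[
\P(X_j=u)\le\frac{\P(X_{j-1}>u)}{w_u}\le\frac{Ce^{-5j/6}}{w_u}.
\]
On $\{X_j=u\}$ we have $Z(x')-Z(u)\le j$. Sum over $j$, and apply Lemma~\ref{lem:exp}(i) between $x$ and $x'$. This proves (i).

For (ii), fix a large $r_0$. By the Markov property at level $\Lambda(u)+r_0$, we may assume that $\Lambda(x)-\Lambda(u)\in(r_0-3,r_0]$. Take a subsequence along which $u\to\infty$ and this difference tends to some $r$. We have
\[
w_u\P(u\preceq x)=\sum_{v:\ v-w_v\le u<v}\frac{w_u}{w_v}\,\P(v\preceq x).
\]
In this sum $w_u/w_v\to1$, and the range of $v$ is $0<\Lambda(v)-\Lambda(u)\le2$ up to an error $o(1)$ in the upper bound. The clock increments are $2U_v+o(1)$, and the number of steps above $u$ has exponential tails, as in (i). The sum therefore converges to the expected number of points in $[r-2,r]$ of a renewal process with steps $2U$. These steps are non-lattice with mean $1$, so this number tends to $2$ as $r_0\to\infty$, by Blackwell's theorem \cite[XI.1]{Fel}.
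\end{proof}

\subsection{Chaining near the top}\label{ssec:chain}

Let $\rho=h^{2/3}$ and $V=\{v\le n:\Lambda(v)>h-\rho\}$. For $2\rho\le s\le h$, put $V_s=\{v[h-s]:v\in V\}$. For $x\in V_s$, define
\[
G_s(x)=\max\{D(v)-h-Z(x):\ v\in V,\ v[h-s]=x\}.
\]
The set $V_s$ and the function $G_s$ are $\G_{h-s}$-measurable. Since $\Lambda(v)\le h$, the quantity in the maximum is at most $Z(v)-Z(x)$. By Lemma~\ref{lem:exp}(ii), w.h.p.\ all vertices outside $V$ are less deep than $n$. Together with Lemma~\ref{lem:cdi}, this gives
\begin{equation}\label{eq:top}
H_n-h=\max_{x\in V_s}\big(Z(x)+G_s(x)\big)\quad\text{w.h.p.},\qquad\qquad\E\#V_s\le1+\frac{CW}s .
\end{equation}
Let $\mathcal E$ be the event that $Z(v)-Z(v[r])\le h^{2/5}$ for all $v\in V$ and $r\in[h-4\rho,h]$. It belongs to $\G_{h-4\rho}$, and it holds w.h.p.\ by Lemma~\ref{lem:exp}(ii).

\begin{proposition}\label{prop:chain}
For $h^{4/5}\le s\le h$ and $0\le\theta\le3/\sqrt s$,
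\[
\E\Big[\1_{\mathcal E}\sum_{x\in V_s}e^{\theta G_s(x)}\Big]\le C\Big(1+\frac Ws\Big).
\]
\end{proposition}

\begin{proof}
Let $s_i=2^{-i}s$, and let $I$ be such that $2\rho\le s_I<4\rho$. For $0\le i<I$ and $x\in V_s$, set
\[
M_i(x)=\max\{Z(u)-Z(u[h-s_i]):\ u\in V_{s_{i+1}},\ u[h-s]=x\}.
\]
Cutting each line at the levels $h-s_i$ shows that $G_s(x)\le\sqrt s+\sum_{i<I}M_i(x)$ on $\mathcal E$.

Let $(p_i)_{i<I}$ be the probability vector proportional to $(2^{-i/2})$, and let $\theta_i=\theta/p_i\le12/\sqrt{s_i}$. Since $\sum_i ip_i\le C$, convexity gives
\[
e^{\theta\sum_iM_i(x)}\le C\exp\Big(\sum_ip_i\big(\theta_iM_i(x)-i\log2\big)\Big)\le C\sum_ip_i2^{-i}e^{\theta_iM_i(x)}.
\]
Condition on $\G_{h-s_{i+1}}$ and use Lemma~\ref{lem:exp}(i) and \eqref{eq:top}. This yields
\[
\E\sum_{x\in V_s}e^{\theta_iM_i(x)}\le\E\sum_{u\in V_{s_{i+1}}}e^{\theta_i(Z(u)-Z(u[h-s_i]))}\le C\Big(1+\frac{2^iW}s\Big).
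\]
Multiplying by $p_i2^{-i}$ and summing over $i$ proves the bound.
\end{proof}

\section{Height fluctuations: non-critical regimes}\label{sec:noncrit}

\subsection{Subcritical regime}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Here $W=o(h)$. Take $s=\max(\sqrt{Wh},h^{4/5})$, so that $W=o(s)$ and $s=o(h)$. By \eqref{eq:top}, w.h.p.\ $V_s$ consists of the single vertex $x=n[h-s]$, and
\[
Z(n)\le H_n-h=Z(n)+\big(Z(x)-Z(n)\big)+G_s(x).
\]
Divided by $\sqrt s$, the last two terms are bounded above in probability, by Lemma~\ref{lem:exp}(i) and Proposition~\ref{prop:chain}. Hence $(H_n-h-Z(n))/\sqrt h\to0$ in probability. Lemma~\ref{lem:gauss}(ii) concludes.
\end{proof}

\subsection{Supercritical regime}

Assume that $\beta>1/2$, and recall \eqref{eq:param}. Put $\gamma=L^{-1/8}\sqrt{hL}$. Call a pair $(x,g)\in[n]\times\mathbb R$ \emph{admissible} if $\Lambda(x)\ge(1-L^{-1/8})h$ and $|g|\le\gamma$. Define
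\[
q_z(x,g)=\bar\Phi\bigg(\frac{y_n+zc_n-g}{\sqrt{\Lambda(x)/3}}\bigg).
\]
For bounded $z$ and admissible $(x,g)$, the argument of $\bar\Phi$ is $(1+o(1))\sqrt{2L}$. So, uniformly,
\begin{equation}\label{eq:ratio}
q_z(x,g)=(1+o(1))\,e^{-z}q_0(x,g)=N^{-1+o(1)} .
\end{equation}
The next result says that $o(NL)$ lines behave as if they were independent.

\begin{proposition}\label{prop:poisson}
Fix $z\in\mathbb R$ and put $y=y_n+zc_n$. Let $S\subset[n]$, and let $(x,g_x)_{x\in S}$ be deterministic admissible pairs. Set $q_x=q_z(x,g_x)$ and $\Psi=\sum_{x\in S}q_x$. Then, uniformly in these data,
\[
-o(1)\le\P\Big(\max_{x\in S}\big(Z(x)+g_x\big)\le y\Big)-e^{-\Psi}\le C\,\Psi\,\frac{\#S}{NL}+o(1).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: coupling.} Give each $x\in S$ an independent copy $(\xi^x_v)$ of the lags. Let $X^x$ be the line of $x$ in this copy, and $Z^x$ the corresponding version of $Z$. The \emph{value} of $X^x$ at one of its vertices $u$ is $g_x+Z^x(x)-Z^x(u)$. It depends only on $(\xi^x_v)_{v>u}$.

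Initially all lines are alive. We scan the vertices $u$ in decreasing order. If some living lines contain $u$, we keep one of largest value at $u$, say $X^x$, kill the others, and set $\xi_u=\xi^x_u$. Otherwise we sample $\xi_u$ independently. The choice uses only lags of vertices larger than $u$, so $(\xi_u)$ has the correct law.

Let $M=\max_x(Z(x)+g_x)$ and $M'=\max_x(Z^x(x)+g_x)$. By induction, every ancestor $u$ of $x\in S$ in $\T_n$ lies on a line that reaches $u$ alive with value at least $g_x+Z(x)-Z(u)$. At the root this gives $M\le M'$. By independence, Lemma~\ref{lem:gauss}(ii) and \eqref{eq:ratio},
\[
\P(M'\le y+\eta)=e^{-\Psi}+o(1)\qquad\text{whenever }\eta=o(c_n).
\]
The case $\eta=0$ proves the lower bound.

Now let $r_1=h/L^3$. Apply Lemma~\ref{lem:exp}(ii) with $A=2$ to $\T_n$ and to each copy. W.h.p., every line $X^x$ that is not killed at a clock larger than $r_1$ satisfies $|Z(x)-Z^x(x)|\le\eta$, where $\eta=C\sqrt{r_1\log n}=o(c_n)$. Therefore
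\[
\P(M\le y)\le e^{-\Psi}+\P(\mathcal D)+o(1),
\]
where $\mathcal D$ is the event that some line with $Z^x(x)+g_x>y$ is killed at a clock larger than $r_1$.

\emph{Step 2: reduction to one line.} Let $Q_u(t)=\P(Z(u)>t)$. Suppose that $X^x$ is killed by $X^{x'}$ at $u$, and that their values there are $\nu\le\nu'$. Given the lags of the vertices larger than $u$, the event $Z^x(x)+g_x>y$ has probability
\[
Q_u(y-\nu)\le\sqrt{Q_u(y-\nu)\,Q_u(y-\nu')}.
\]
The two lines are independent, so
\begin{equation}\label{eq:kill}
\P(\mathcal D)\le\sum_{x\ne x'}\ \sum_{u:\Lambda(u)>r_1}\varphi_x(u)\varphi_{x'}(u),\qquad
\varphi_x(u)=\E\Big[\1_{u\preceq x}\sqrt{Q_u\big(y-g_x-Z(x)+Z(u)\big)}\Big].
\end{equation}

\emph{Step 3: the one-line estimate.} Lemma~\ref{lem:gauss}(ii) gives $\varphi_x(x)\le C\sqrt{q_x}$. Let $u<x$ with $\Lambda(u)>r_1$, and put $\ell=\Lambda(x)-\Lambda(u)$ and $\theta=3(y-g_x)/\Lambda(x)$. Then $\theta^2\sim6L/h$ and $\theta^3h\to0$. Also $q_x$ has order $L^{-1/2}e^{-\theta^2\Lambda(x)/6}$.

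Bound $Q_u$ by Lemma~\ref{lem:gauss}(iii) with this $\theta$, noting that $u=n^{1-o(1)}$. Then apply Lemma~\ref{lem:hit}(i) with $\theta/2$. We obtain
\begin{align*}
\varphi_x(u)&\le\frac C{w_u}\Big(\frac h{L\Lambda(u)}\Big)^{1/4}\exp\Big(\frac{\theta^2\Lambda(u)}{12}-\frac{\theta^2\Lambda(x)}6+\frac{\theta^2\ell}{24}\Big)+n^{-3}\\
&\le\frac C{w_u}\Big(\frac h{\Lambda(u)}\Big)^{1/4}\sqrt{q_x}\;e^{-L\ell/(5h)}+n^{-3}.
\end{align*}
If $\Lambda(u)\ge h/2$, then $w_u\ge cW$. If $r_1<\Lambda(u)<h/2$, Potter's bounds \cite{BGT} give $w_u\ge WL^{-C}$. In that case $\ell\ge h/3$, so a factor $e^{-L\ell/(10h)}\le N^{-1/30}$ absorbs all powers of $L$. By \eqref{eq:ratio} the term $n^{-3}$ can also be absorbed. In both cases,
\[
\varphi_x(u)\le\frac CW\sqrt{q_x}\;e^{-L(\Lambda(x)-\Lambda(u))/(10h)} .
\]
Consecutive clocks differ by at least $1/W$. Hence, for $x\ne x'$,
\[
\sum_u\varphi_x(u)\varphi_{x'}(u)\le C\sqrt{q_xq_{x'}}\Big(\frac1W+\frac1{W^2}\cdot\frac{Wh}L\Big)\le\frac{C\sqrt{q_xq_{x'}}}{NL}.
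\]
Insert this in \eqref{eq:kill} and use $(\sum_x\sqrt{q_x})^2\le\Psi\,\#S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
\emph{Step 1: reduction to admissible pairs.} Let $s=h/\sqrt L$. For $x\in V_s$, let $g_x$ be the point of $[-\gamma,\gamma]$ closest to $G_s(x)$. The pairs $(x,g_x)$ are admissible, and $\E\#V_s\le CN\sqrt L$.

By Lemma~\ref{lem:exp}(ii), w.h.p.\ $\max G_s\le C\sqrt{s\log n}\le\gamma$. For fixed $z$ and $y=y_n+zc_n$, the Markov property and Lemma~\ref{lem:gauss}(ii) give
\[
\P\big(\exists x\in V_s:\ Z(x)-\gamma>y\big)\le CN\sqrt L\;e^{-L-cL^{7/8}}\longrightarrow0 .
\]
Thus \eqref{eq:top} yields
\begin{equation}\label{eq:clip}
\P(H_n\le h+y)=\P\Big(\max_{x\in V_s}\big(Z(x)+g_x\big)\le y\Big)+o(1).
\end{equation}

\emph{Step 2: concentration of the intensity.} Put $F_x=q_0(x,g_x)$ for $x\in V_s$, and $F_x=0$ otherwise. Let $m_n=\E\sum_xF_x$.

We use Reimer's inequality \cite{Rei}: in a finite product space, the probability that two events are certified by disjoint sets of coordinates is at most the product of their probabilities. For $t\ge0$, the event $\{F_x>t\}$ says that there is a long enough path from a vertex $v\in V$ to $v[h-s]=x$. It is certified by the lags of the vertices of this path other than $x$. Paths ending at different vertices of $V_s$ are disjoint. So, for $x\ne x'$,
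\[
\P(F_x>t,\ F_{x'}>t')\le\P(F_x>t)\,\P(F_{x'}>t').
\]
Integrating in $t$ and $t'$ gives $\mathrm{Cov}(F_x,F_{x'})\le0$. By \eqref{eq:ratio}, $\mathrm{Var}(\sum_xF_x)\le\sum_x\E F_x^2=o(m_n)$.

Consider a subsequence along which $m_n\to m\in[0,\infty]$. Then $\sum_xF_x\to m$ in probability, and $\#V_s/(NL)\to0$ in probability. Apply Proposition~\ref{prop:poisson} conditionally on $\G_{h-s}$. If $m<\infty$ we take $S=V_s$. If $m=\infty$ we take a subset of $V_s$ with $\Psi\in[K,K+1]$, and then let $K\to\infty$. With \eqref{eq:ratio} and \eqref{eq:clip}, this gives
\begin{equation}\label{eq:subseq}
\P(H_n\le h+y_n+zc_n)\longrightarrow\exp(-me^{-z})\qquad\text{for all }z .
\end{equation}

\emph{Step 3: $m<\infty$.} We now use the level $s'=h/L$, and $\theta=3y_n/h$. Then $\theta c_n\to1$, $\theta\sqrt{s'}\to\sqrt6<3$, and $\exp(\theta^2h/6-\theta y_n)=1/(N\sqrt L)$. Condition on $\G_{h-s'}$ and use \eqref{eq:top}, Lemma~\ref{lem:gauss}(iii) and Proposition~\ref{prop:chain}. This gives
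\[
\P(H_n>h+y_n+zc_n)\le\frac{Ce^{-z}}{NL}\,\E\Big[\1_{\mathcal E}\sum_{x\in V_{s'}}e^{\theta G_{s'}(x)}\Big]+o(1)\le Ce^{-z}+o(1).
\]
For large $z$ this excludes $m=\infty$ in \eqref{eq:subseq}.

\emph{Step 4: $m>0$.} Apply Proposition~\ref{prop:poisson} with $z=0$, $g_x=0$, and $S$ the set of the $\lceil\e NL\rceil$ youngest vertices. Their clocks are $h-o(1)$, so $\Psi\to\e/\sqrt{4\pi}$. Hence
\[
\P(H_n>h+y_n-1)\ge1-e^{-\Psi}-C\e\Psi-o(1).
\]
For a small fixed $\e$, the right-hand side stays bounded away from $0$. This excludes $m=0$ in \eqref{eq:subseq}.

It follows that $\zeta_n=\log m_n$ is bounded. The theorem then follows from \eqref{eq:subseq}, applied along subsequences.
\end{proof}

\section{Scaling limits: critical regime}\label{sec:crit}

In this section $w_n\sim a\sqrt n$. Then $2h/W\to\kappa$, and for $u\ge\e n$ we have uniformly $\Lambda(u)/h\sim\sqrt{u/n}\sim w_u/W$. We first treat finitely many lines, and then prove leaf-tightness. These two facts give Theorem~\ref{thm:ghp} through Proposition~\ref{prop:criterion}.

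\subsection{Convergence of finitely many lines}

\begin{proposition}\label{prop:fdd}
Let $x_1,\dots,x_k\in[n]$ be distinct deterministic vertices, depending on $n$, such that $\Lambda(x_i)/h\to b_i\in(0,1]$. Then
\[
\bigg(\Big(\frac{\Lambda(x_i\wedge x_j)}h\Big)_{i,j},\Big(\frac{Z(x_i)}{\sqrt{h/3}}\Big)_i\bigg)\cvd\big((C_{ij})_{i,j},(Y_i)_i\big),
\]
where the limit is the labelled $\kappa$-coalescent with birth heights $(b_i)$.
\end{proposition}

\begin{proof}
\emph{Step 1: independent lines.} Let $X^1,\dots,X^k$ be the lines of $x_1,\dots,x_k$ in independent copies of the model, with versions $Z^i$ of $Z$. Define
\[
Y^i(t)=\frac{Z^i(x_i)-Z^i(x_i[th])}{\sqrt{h/3}},\qquad P^{ij}=\{\Lambda(u)/h:\ u\in X^i\cap X^j\}\quad(i<j).
\]
Fix a small $\e>0$. We claim that on $[\e,1]$ these objects converge jointly to independent limits. The limit of $Y^i$ is a Brownian motion started at height $b_i$ and run downwards. The limit of $P^{ij}$ is a Poisson process of intensity $\kappa\,dt/t$ on $[\e,\min(b_i,b_j)]$. Each $Y^i$ converges by Lemma~\ref{lem:gauss}(i) and Donsker's theorem, so we only need to identify the joint finite-dimensional laws.

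Cut $(\e h,h]$ into slabs $(r-\ell,r]$ of a common length $\ell\sim h^{2/3}$. We ignore the slabs that contain some $\Lambda(x_i)$; they change each $Y^i$ by $o(1)$ in probability. In the other slabs we ignore the common vertices with clock in $(r-3,r]$. Here all windows have order $h$. By Lemma~\ref{lem:hit}(i), a given vertex is common to two given lines with probability $O(h^{-2})$, or $O(h^{-1})$ if it is one of the $x_i$. So the expected number of ignored common vertices is $o(1)$.

\emph{Step 2: one slab.} Fix a remaining slab, and condition on all lags of vertices with clock larger than $r$. We consider only the lines that start above $r$. All estimates below are uniform in the slab and in the conditioning.

Let $\Delta_i$ be the increment of $Y^i$ across the slab. The variable $1-\bar\delta_v$ is centred with variance $\frac{w_v-1}{3(w_v+1)}$. Optional stopping and \eqref{eq:tele} show that the mean number of steps is $\ell+O(\log n)$, and that
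\[
\E\Delta_i=O(\log n/\sqrt h)=o(\ell/h),\qquad\E\Delta_i^2\sim\ell/h .
\]
By Lemma~\ref{lem:exp}(i), $\E\exp(|\Delta_i|\sqrt{h/(3\ell)})\le C$.

Let $K_{ij}$ count the common vertices of $X^i$ and $X^j$ with clock in $(r-\ell,r-3]$, and let $K=\sum_{i<j}K_{ij}$. The slab has $(1+o(1))\ell w/2$ vertices, with windows $(1+o(1))w$, where $w=Wr/h$. Use Lemma~\ref{lem:hit}(ii) for clocks below $r-\log n$, and Lemma~\ref{lem:hit}(i) for the others. This gives
\[
\E K_{ij}\sim\frac{\ell w}2\cdot\frac4{w^2}\sim\frac{\kappa\ell}r .
\]
By Lemma~\ref{lem:hit}(i) and the Markov property, a line visits two given vertices of this range with probability $O(h^{-2})$. Separating meetings at two distinct vertices from multiple meetings at one vertex, we get $\E[K(K-1)]=O(\ell^2/h^2+\ell/h^2)=o(\ell/h)$.

Let $\lambda_i\in\mathbb R$ and $\mu_{ij}\ge0$ be bounded, and put $A=\sum\lambda_i\Delta_i$ and $B=\sum\mu_{ij}K_{ij}$. Then
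\[
\E\big|(e^{\mathrm iA}-1)(e^{-B}-1)\big|\le h^{-1/7}\,\P(K\ge1)+2\,\P(|A|>h^{-1/7})=o(\ell/h).
\]
Expanding $e^{\mathrm iA}$ and $e^{-B}$ separately now gives
\[
\E\,e^{\mathrm iA-B}=1-\frac\ell h\Big(\frac12\sum_i\lambda_i^2+\frac{\kappa h}r\sum_{i<j}(1-e^{-\mu_{ij}})\Big)+o\Big(\frac\ell h\Big).
\]
Take $\lambda_i$ and $\mu_{ij}$ to be step functions of $r/h$, and condition successively on the slabs. The product of these expressions converges to the Fourier--Laplace transform of the claimed limit.

\emph{Step 3: gluing.} Scan the vertices in decreasing order. When several living lines share a vertex, keep the one of smallest index and let the others follow it. This produces the lines of $x_1,\dots,x_k$ in $\T_n$.

Above height $\e$, the merging heights and the label increments are functions of $(Y^i)$ and $(P^{ij})$. These functions are almost surely continuous at the limit, because the Poisson points are distinct and avoid $\e$ and the $b_i$. At the limit, living pairs merge at rate $\kappa/t$, and labels follow independent Brownian motions along the branches. The part below height $\e$ changes the merging heights by at most $\e$. By Lemma~\ref{lem:exp}(i), it changes the labels by $O(\sqrt\e)$ in probability. We conclude by letting $\e\to0$.
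\end{proof}

We shall also use a standard bound. In Kingman's coalescent the mean number $m$ of clusters satisfies $m'\le-m(m-1)/2$. Hence, for any finite number of particles born at height $b$ in the $\kappa$-coalescent,
\begin{equation}\label{eq:king}
\E\,\#\{\text{clusters at height }b-t\}\le1+\frac2{\kappa t}\qquad(0<t\le b).
\end{equation}

\subsection{Leaf-tightness}

\begin{proof}[Proof of Theorem~\ref{thm:ghp}]
Let $v_1,v_2,\ldots$ be i.i.d.\ uniform vertices, independent of $\T_n$. Any fixed number of them are distinct w.h.p., and $\Lambda(v_i)/h$ converges to the law with density $2t$. By Proposition~\ref{prop:fdd} and \eqref{eq:dist}, the matrix $(d(v_i,v_j)/h)$ has the stated limit. It remains to check condition (b) of Proposition~\ref{prop:criterion}.

Let $\e=1/m$ for an integer $m\ge4$. For $1\le j<m$ put $b_j=(j-1)\e$ and
\[
S_j=\{v[b_jh]:\ v\le n,\ \Lambda(v)>j\e h\}.
\]
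This set is $\G_{b_jh}$-measurable, and Lemma~\ref{lem:cdi} gives $\E\#S_j\le C/\e$.

\emph{Step 1.} Let $\eta>0$. We claim that there are $q\ge1$ and $\delta\in(0,\e)$ with the following property for large $n$. For all $3\le j<m$ and all distinct $x_0,\dots,x_q$ with clocks in $[(b_j-\delta)h,b_jh]$,
\begin{equation}\label{eq:alone}
\P\big(\Lambda(x_0\wedge x_i)\le(b_j-\e)h\ \text{ for all }1\le i\le q\big)\le\eta .
\end{equation}
We use exchangeability, as in \cite{BBKK}. Suppose that $q+1$ particles are born at height $b_j$. By symmetry and \eqref{eq:king}, the first one is still alone at height $b_j-\e$ with probability at most $(1+2/(\kappa\e))/(q+1)$. Choose $q$ so that this is less than $\eta$. If no $\delta$ worked, we would find configurations violating \eqref{eq:alone} for a fixed $j$, with $n\to\infty$ and $\Lambda(x_i)/h\to b_j$ for all $i$. This contradicts Proposition~\ref{prop:fdd}.

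\emph{Step 2.} Take $k$ large. For large $n$, with probability at least $1-\eta$, the sample $v_1,\dots,v_k$ contains $q+1$ distinct vertices in each of the ranges of Step 1, and a vertex with clock at most $\e h$.

For each $j\ge3$, condition on the sample and on $\G_{b_jh}$, and apply \eqref{eq:alone} to every $x_0\in S_j$. Outside an event of probability at most $\eta+C\eta/\e^2$, every such $x_0$ merges above level $(b_j-\e)h$ with a sampled vertex of clock at most $b_jh$.

In that case, \eqref{eq:dist} shows that w.h.p.\ every $v$ with $j\e h<\Lambda(v)\le(j+1)\e h$ and $j\ge3$ is within distance $4\e h+o(h)$ of the sample. The same holds when $\Lambda(v)\le3\e h$, by using the sampled vertex with clock at most $\e h$. Since $\eta$ and $\e$ are arbitrary, condition (b) holds.

The limit is a real tree, because it is a Gromov--Hausdorff limit of trees whose edge lengths tend to $0$.
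\end{proof}

\subsection{Properties of $\K_\kappa$}

\begin{proof}[Proof of Theorem~\ref{thm:prop}]
(1) By \eqref{eq:dist}, w.h.p.\ every vertex is within distance $3\e h$ of $\bigcup_{1\le j<m}S_j$. This set has mean size at most $C/\e^2$. By Skorokhod's representation and Fatou's lemma, the mean number of balls of radius $4\e$ needed to cover $\K_\kappa$ is at most $C/\e^2$. The Borel--Cantelli lemma along $\e=2^{-i}$ bounds the upper Minkowski dimension by $2$.

For the lower bound, put $b=\min(B_1,B_2)$. If $B_1+B_2-2C_{12}\le\e$, then $|B_1-B_2|\le\e$ and $b-C_{12}\le\e$. Given the birth heights, $\P(C_{12}\le t)=(t/b)^\kappa$ for $t\le b$. So the second event has conditional probability at most $(1+\kappa)\e/b$. Integrating against the density of $(B_1,B_2)$ gives
\[
\P(B_1+B_2-2C_{12}\le\e)\le C\e^2 .
\]
The mass measure therefore has finite mean $\alpha$-energy for every $\alpha<2$. By Frostman's criterion, the Hausdorff dimension is at least $2$.

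(2) Every point of $\K_\kappa^{(k)}$ is within distance $\e$ of a point at one of the heights $1-j\e$, $1\le j\le m$. By \eqref{eq:king}, the mean number of such points is at most $C\e^{-1}\log(1/\e)$, uniformly in $k$. As in (1), this bound passes to any subsequential limit, whose upper Minkowski dimension is then at most $1$.
\end{proof}

\subsection{The height}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Write $\widehat H_n=(H_n-h)/\sqrt{h/3}$. Proposition~\ref{prop:fdd} applied to the $k$ youngest vertices, followed by $k\to\infty$, gives
\begin{equation}\label{eq:low}
\liminf_{n\to\infty}\P(\widehat H_n>z)\ge\P(M_\kappa>z).
\end{equation}

For the upper bound, take $s=\e h$ with $0<\e<1$. By \eqref{eq:top}, $\E\#V_s\le C/\e$. Proposition~\ref{prop:chain} with $\theta=1/\sqrt s$ gives, for $\eta>0$,
\begin{equation}\label{eq:G}
\P\Big(\max_{x\in V_s}G_s(x)>\eta\sqrt{h/3}\Big)\le\frac C\e\,e^{-\eta/\sqrt{3\e}}+o(1).
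\end{equation}
By the Markov property and Lemma~\ref{lem:gauss}(ii), $\max_{V_s}Z/\sqrt h$ is tight. Taking $\e=1/2$ in \eqref{eq:top} and \eqref{eq:G} shows that $\widehat H_n$ is bounded above in probability. So $M_\kappa<\infty$ almost surely, by \eqref{eq:low}.

Now condition on $\G_{h-s}$. The set $V_s$ has tight size, and its clocks are $(1-\e)h+O(1)$. By Proposition~\ref{prop:fdd}, its rescaled values of $Z$ are asymptotically the labels of $\#V_s$ particles born at height $1-\e$. The measure $\kappa\,dt/t$ is invariant under dilations, so the maximum of these labels is stochastically dominated by $\sqrt{1-\e}\,M_\kappa$. Therefore
\[
\limsup_{n\to\infty}\P(\widehat H_n>z+\eta)\le\P\big(\sqrt{1-\e}\,M_\kappa\ge z\big)+\frac C\e\,e^{-\eta/\sqrt{3\e}} .
\]
Let $\e\to0$. Since $\eta>0$ and $z$ are arbitrary, this bound and \eqref{eq:low} give convergence at every continuity point of the law of $M_\kappa$.
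\end{proof}

\begin{thebibliography}{99}

\bibitem{A89} D.~Aldous. \emph{Probability Approximations via the Poisson Clumping Heuristic}. Springer, 1989.

\bibitem{A93} D.~Aldous. The continuum random tree III. \emph{Ann. Probab.} 21 (1993), 248--289.

\bibitem{A98} D.~Aldous. Brownian excursion conditioned on its local time. \emph{Electron. Commun. Probab.} 3 (1998), 79--90.

\bibitem{ABDMS} O.~Angel, S.~Bhamidi, S.~Donderwinkel, N.~Maitra and A.~Sakanaveeti. Evolution of recursive trees with limited memory. arXiv:2510.18856.

\bibitem{BS} F.~Baccelli and A.~Sodre. Renewal processes, population dynamics, and unimodular trees. \emph{J. Appl. Probab.} 56 (2019).

\bibitem{BBKK} \'E.~Bellin, A.~Blanc-Renaudie, E.~Kammerer and I.~Kortchemski. Uniform attachment with freezing: Scaling limits. arXiv:2308.00484.

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

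\bibitem{DH} D.~A.~Dawson and K.~J.~Hochberg. Wandering random measures in the Fleming--Viot model. \emph{Ann. Probab.} 10 (1982), 554--580.

\bibitem{DFF} L.~Devroye, O.~Fawzi and N.~Fraiman. Depth properties of scaled attachment random recursive trees. \emph{Random Structures Algorithms} 41 (2012), 66--98.

\bibitem{Fel} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd edition. Wiley, 1971.

\bibitem{KKL} I.~Kaj, S.~M.~Krone and M.~Lascoux. Coalescent theory for seed bank models. \emph{J. Appl. Probab.} 38 (2001), 285--300.

\bibitem{Pit} B.~Pittel. Note on the heights of random recursive trees and random $m$-ary search trees. \emph{Random Structures Algorithms} 5 (1994), 337--347.

\bibitem{Rei} D.~Reimer. Proof of the van den Berg--Kesten conjecture. \emph{Combin. Probab. Comput.} 9 (2000), 27--32.

\end{thebibliography}

\appendix

\section{A criterion for GHP convergence}\label{app}

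The following statement is proved in \cite[Appendix B]{BBKK}. Condition (b), called leaf-tightness, goes back to Aldous \cite{A93}.

\begin{proposition}\label{prop:criterion}
Let $(X_n,d_n,\mu_n)$ be random compact metric spaces with probability measures. Given $X_n$, let $(v_i)_{i\ge1}$ be i.i.d.\ with law $\mu_n$. Assume that
\begin{enumerate}
\item[(a)] $(d_n(v_i,v_j))_{i,j\ge1}$ converges in distribution to a random matrix;
\item[(b)] for every $\e>0$,
$\displaystyle\lim_{k\to\infty}\limsup_{n\to\infty}\P\Big(\sup_{v\in X_n}\min_{i\le k}d_n(v,v_i)>\e\Big)=0$.
\end{enumerate}
Then $(X_n,d_n,\mu_n)$ converges in distribution for the GHP topology to a compact space whose measure has full support. The distances between i.i.d.\ points of the limit have the law of the matrix in (a).
\end{proposition}

\end{document}
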